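# Primordial black hole searches with the Einstein Telescope: an exact comparison of designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primordial Black Holes (PBHs) are a major target of the Einstein Telescope (ET). Simulations of selected populations favour two separated L-shaped detectors (2L) of 15 km over a 10 km triangle. We compare the two geometries analytically, for arbitrary short signals and with the curvature of the Earth included. For a broad class of populations we prove that a sensitivity gain of 6.7% per detector, corresponding to arms of 10.7 km, already gives the misaligned 2L at least as many detections as the triangle. This threshold is sharp to 0.1%. At a relative angle of 45°, a gain of 28% suffices for every isotropic population and, when the sky position is known, for every inference on the source. We then show that no gain guarantees the ranking for the distance of a source of unknown position. The 2L has a discrete degeneracy, independent of the waveform, through which a merger at $z<20$ can imitate one at $z=30$.

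## I. Introduction

ET will observe black hole mergers at masses and redshifts that stellar evolution cannot reach, and can therefore test whether some black holes are primordial. Its performance depends on the choice between a single triangle and a 2L network.

Franciolini et al. [1] studied this choice with Fisher forecasts for selected sources and one PBH population. They found the low-frequency instrument to be essential at high redshift. They also found that a misaligned 2L with 15 (20) km arms beats a 10 (15) km triangle in every metric they examined. Wider studies [2], most recently the ET geometry report [3], reach a similar ranking for compact binaries.

Two qualifications have since appeared. For heavy and distant binaries, Santoliquido et al. [4] found 2L distance posteriors that are multimodal in about 20% of cases and less precise than those of the triangle (see also [5, 6]). Negri et al. [7] showed that downtime favours the triangle.

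These conclusions come from simulations with particular waveforms, populations and noise curves. The analytic results known to us concern co-located detectors [8], or averages such as the mean squared signal-to-noise ratio (SNR) and the Euclidean detection volume [9, 10]. They do not order the numbers of detections for a cosmological population.

In this paper we prove the ranking for whole classes of populations and at much shorter arm lengths, and we identify where it fails. Sec. II recalls the PBH signatures, and Secs. III and IV describe the detectors and the statistics. Sec. V gives the results for individual sources and Sec. VI those for populations. We conclude in Sec. VII. We set $G=c=1$, and below $c$ denotes a cosine.

## II. Signatures of PBH mergers

The signatures considered in [1] lead to three tasks.

- **Counting events**, either in total or in a window such as $z>30$ or $m_2<M_\odot$.
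- **Measuring intrinsic parameters.** Light PBH binaries are expected to have small spins, negligible eccentricity and no tidal deformability.
- **Measuring the luminosity distance $d_L$.** A merger at $z\gtrsim30$ would precede stellar binaries, but establishing such a redshift is harder than detecting the event [11, 12].

By a *waveform* we mean the two detector-frame polarisations $h_+(t),h_\times(t)$ at unit distance. It includes the inclination, and may contain higher harmonics, precession and eccentricity. We assume isotropy: the direction $(\theta,\phi)$ and the polarisation angle $\psi$ are uniform and independent of the waveform and distance.

## III. ET designs and their response

We use the long-wavelength approximation and stationary Gaussian noise, independent between detectors. Signals are taken to be short enough that the rotation of the Earth can be neglected. This is appropriate for high-redshift mergers, but not for the lightest subsolar binaries.

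Let $S_\Delta$ and $S_L$ be the noise power spectral densities of one detector in each design. The sensitivity gain $r$ is defined by

$$S_L(f)=S_\Delta(f)/r^2 . \tag{1}$$

Since less noise can only help, every bound in favour of the 2L also holds when $S_L\le S_\Delta/r^2$ over the analysis band. The shape of the curve is arbitrary, so both the full and the high-frequency-only instruments of [1] are covered. When we quote arm lengths we take $r$ to be their ratio, a scaling that fails in the kHz band [3].

Let $\gamma$ be the angle between the two sites at the centre of the Earth. It is $10.49^\circ$ for Sardinia and Meuse–Rhine, $10.8^\circ$ in [3], and $11.2^\circ$ for Sardinia and Lusatia. The arms at site $I$ make an angle $\alpha_I$ with the great circle through the sites. The relative angle $\beta=\alpha_2-\alpha_1$ is taken in $[0^\circ,90^\circ)$. The misaligned design of [1–3] has $\beta=42.5^\circ$.

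Choose the $z$ axis vertical at the midpoint and the $x$ axis along the baseline, and define

$$\zeta=e^{i\phi}\tan\frac\theta2,\qquad k=\tan\frac\gamma4,\qquad \mu=\cos^4\frac\gamma4,\qquad u_I=e^{2i\alpha_I}.$$

We use the complex antenna pattern $F=F_++iF_\times$ (see e.g. [13]). For a detector tensor $D$ it equals $e^{2i(\psi-\phi)}D_{ij}m^im^j$, where

$$\mathbf m=e^{i\phi}(\hat{\boldsymbol\theta}+i\hat{\boldsymbol\phi})=\frac{(1-\zeta^2,\ i(1+\zeta^2),\ -2\zeta)}{1+|\zeta|^2}.$$

At site 1, $D=(u_1\mathbf n_-\mathbf n_-+\bar u_1\mathbf n_+\mathbf n_+)/4$ with $\mathbf n_\pm=(\cos\frac\gamma2,\pm i,-\sin\frac\gamma2)$. Site 2 follows from $\gamma\to-\gamma$. Taking the scalar products gives

$$F_I=\frac{\mu\,e^{2i(\psi-\phi)}\,p_I(\zeta)}{(1+|\zeta|^2)^2},\qquad
\begin{aligned}p_1&=u_1(1+k\zeta)^4+\bar u_1(\zeta-k)^4,\\ p_2&=u_2(1-k\zeta)^4+\bar u_2(\zeta+k)^4 .\end{aligned}\tag{2}$$

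The delay between the sites is

$$\tau=\tau_0\,\frac{2\,\mathrm{Re}\,\zeta}{1+|\zeta|^2},\qquad \tau_0=2R_\oplus\sin\frac\gamma2 . \tag{3}$$

We will also need $P=(\bar u_1p_1+\bar u_2p_2)/2$ and $Q=(\bar u_1p_1-\bar u_2p_2)/2$. Explicitly,

$$\begin{aligned}P&=1+6k^2\zeta^2+k^4\zeta^4+b\,(\zeta^4+6k^2\zeta^2+k^4)-4ak\zeta(\zeta^2+k^2),\\
Q&=4k\zeta(1+k^2\zeta^2)+a\,(\zeta^4+6k^2\zeta^2+k^4)-4bk\zeta(\zeta^2+k^2).\end{aligned}\tag{4}$$

Here $a=(\bar u_1^2-\bar u_2^2)/2$ and $b=(\bar u_1^2+\bar u_2^2)/2$, so that $|a|=|\sin2\beta|$ and $|b|=|\cos2\beta|$.

An orthogonal combination of the three triangle outputs gives a null stream and two signal channels [8]. These channels are those of the pair with $k=0$ and $\beta=45^\circ$, multiplied by $3/(2\sqrt2)$. By isotropy, the location of the triangle is irrelevant.

## IV. Signal-to-noise ratio and Fisher matrix

We write $\|g\|^2=4\int|\tilde g|^2df/S_\Delta$ for real time series, and $\|g_1+ig_2\|^2=\|g_1\|^2+\|g_2\|^2$ for complex ones. With $h=h_++ih_\times$, the strain in detector $I$ is $h_I=\mathrm{Re}(F_I\bar h)/d_L$, up to its arrival time. Therefore

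$$h_1-ih_2=\frac{(F_1-iF_2)\,\bar h+\overline{(F_1+iF_2)}\;h}{2d_L}. \tag{5}$$

Arrival times do not affect the SNR, which for the 2L is $\rho_L=r\|h_1-ih_2\|$. We denote that of the triangle by $\rho_\Delta$.

The *response matrix* is the real $2\times2$ matrix that maps $(h_+,h_\times)$ to the two outputs at unit distance. For $\beta=45^\circ$, Eq. (5) shows that its singular values are $\mu\sigma_+$ and $\mu|\sigma_-|$, where

$$\sigma_\pm=\frac{|P|\pm|Q|}{(1+|\zeta|^2)^2}. \tag{6}$$

We write $c=\cos\theta$ and $s=\sin\theta$. For $k=0$ one has $\sigma_+=(1+c^2)/2$ and $\sigma_-=c$.

Intrinsic errors reduce to the SNR for single-harmonic signals, $\tilde h_I=A_Ie^{-2\pi ift_I}H(f;\boldsymbol\vartheta)$. This class includes the models used in [1] for eccentricity and tides. The Fisher matrix for the detector-frame intrinsic parameters $\boldsymbol\vartheta$, marginalised over the rest, is then

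$$\Gamma=\rho^2\,\hat\Gamma(\boldsymbol\vartheta), \tag{7}$$

with the same $\hat\Gamma$ for both designs. This decoupling is known [14, 15]. To see it, note that an extrinsic variation changes $\tilde h_I$ by $(\kappa_I+i\kappa'_If)\tilde h_I$, with $\kappa_I$ complex and $\kappa_I'$ real. Marginalising amounts to minimising $\sum_I|A_I|^2\|\delta H+(\kappa_I+i\kappa'_If)H\|^2$. All terms have the same minimiser, and it is attained by varying the distance and the coalescence phase and time.

## V. Results

### A. Signal-to-noise ratio

Define

$$r_*=\frac{3}{2\sqrt2\,\cos^4(\gamma/4)\,\left[\cos(\beta-45^\circ)-k^4\right]}. \tag{8}$$

**Result 1.** *For every waveform, distance, $\theta$ and $\psi$,*

$$\frac1{2\pi}\int_0^{2\pi}\ln\rho_L\,d\phi\ \ge\ \ln\left(\frac r{r_*}\,\rho_\Delta\right). \tag{9}$$

*Proof.* Let $U=(p_1-ip_2)/2$ and $V=(p_1+ip_2)/2=\sum_jV_j\zeta^j$. In each $p_I$ the leading coefficient is the conjugate of the constant one, so $\bar V_4=U(0)$.

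Set $t=|\zeta|$ and $Z=e^{i\phi}$. By Eqs. (2) and (5), $e^{2i\phi}(h_1-ih_2)$ equals

$$W(Z)=\frac{\mu}{d_L(1+t^2)^2}\Big[e^{2i\psi}\,U(tZ)\,\bar h+e^{-2i\psi}\sum_{j=0}^4\bar V_j\,t^jZ^{4-j}\,h\Big].$$

This is a polynomial in $Z$ with values in a complex Hilbert space. Project it on the unit vector along $W(0)$ and apply Jensen's formula to the resulting scalar polynomial. It follows that the mean of $\ln\|W\|$ on $|Z|=1$ is at least $\ln\|W(0)\|$. (If $W(0)=0$ there is nothing to prove.) Now

$$W(0)=\mu\,U(0)\,\frac{e^{2i\psi}\bar h+e^{-2i\psi}t^4h}{d_L(1+t^2)^2}.$$

The fraction is the signal of the co-located pair, for which $U=1$ and $V=\zeta^4$. Its norm is therefore $2\sqrt2\rho_\Delta/3$. Finally, $|U(0)|\ge|u_1-iu_2|/2-k^4=\cos(\beta-45^\circ)-k^4$. ∎

### B. Distribution of the SNR and measurements at known position

With a larger gain, the entire SNR distributions are ordered. The 2L is then also more informative in the sense of Blackwell [16].

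**Result 2.** *Let $\beta=45^\circ$, $\gamma\le11.4^\circ$ and $r\ge1.28$. For every waveform and distance:*

*(a) $\mathrm{Prob}(\rho_L\ge\rho_*)\ge\mathrm{Prob}(\rho_\Delta\ge\rho_*)$ for every threshold $\rho_*$.*

*(b) If the direction is known, the 2L data can be converted into data distributed exactly as those of the triangle for the same source, seen in another known and isotropically distributed direction.*

Thus, at known position, any inference on masses, spins, inclination or distance can be performed at least as well with the 2L. No Fisher approximation is involved.

*Proof.* For $0\le x\le1$, let $\mathcal G_x$ be the set of directions where

$$\sigma_+\ge\frac56\cdot\frac{1+x^2}2,\qquad|\sigma_-|\ge\frac56\,x .$$

We claim that $\mathcal G_x$ covers a fraction at least $1-x$ of the sky.

Suppose this holds. The largest $x$ for which a random direction lies in $\mathcal G_x$ is then stochastically larger than a uniform variable. We can therefore pair each 2L direction with a uniformly distributed triangle direction having $|\cos\theta'|\le x$.

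Since $k\le0.05$, we have $\frac56\mu r>3/(2\sqrt2)$. Both singular values of the noise-weighted 2L response then dominate those of the triangle in the paired direction. A shift of $\psi$, which preserves its distribution, aligns the right singular vectors. The triangle response is now $K$ times the 2L response, for a matrix with $\|K\|\le1$. This proves (a). For (b), remove the known delay, apply $K$ to the whitened data, and add independent noise with covariance $1-KK^T$.

It remains to prove the claim. With $b=0$ and $e^{i\chi}=ae^{3i\phi}$, Eqs. (4) and (6) give $\sigma_\pm=|A|\pm|B|$, where

$$A=\tfrac14(1+c)^2-ks(1-c)e^{i\chi}+E_+,\qquad B=\tfrac14(1-c)^2+ks(1+c)e^{i\chi}+E_-,$$

$$E_\pm=\tfrac32k^2s^2e^{2i\phi}\mp ak^3s(1\pm c)e^{i\phi}+\tfrac14k^4(1\mp c)^2e^{4i\phi}.$$

The antipodal map exchanges $A$ and $B$, so it preserves $\mathcal G_x$. Also $|E_+|+|E_-|<0.008$. Writing $\xi=\cos\chi$, we obtain

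$$\sigma_+\ge\tfrac12(1+c^2)+2ksc\,\xi-0.008, \tag{10}$$

$$|\sigma_--c|\le0.1\,s+0.008, \tag{11}$$

$$\sigma_-\ge c-2ks\,\xi-0.005\,\frac{(1+c)^3}{1-c}-0.008 . \tag{12}$$

The first bound follows by taking real parts and the second from the triangle inequality. The third uses $|A|\ge\mathrm{Re}\,A$ and, for $B$, the inequality $|B_0+B_1e^{i\chi}|\le B_0+B_1\xi+B_1^2/(2B_0)$. We consider three ranges of $x$.

*Range $x\ge0.55$.* For $c\ge0.55$, Eq. (11) gives $\sigma_-\ge c-0.0916\ge5c/6$. Eq. (10) gives $\sigma_+\ge\frac12(1+c^2)-0.058\ge\frac5{12}(1+c^2)$. Hence $\mathcal G_x$ contains the caps $|c|\ge x$.

*Range $0.23\le x\le0.55$.* Consider the region $c\ge x+1.8k\xi$. It lies in $c\ge0.14$, and its sky fraction is $(1-x)/2$ because $\xi$ averages to zero. By antipodal symmetry it suffices to show that it lies in $\mathcal G_x$. Points with $c\ge0.55$ have been treated above.

For the others, $|2ks-1.8k|\le0.01$. Eq. (12) then gives $\sigma_-\ge\tilde c-L(c)$, with

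$$\tilde c=c-1.8k\xi\ge\max(x,\,c-0.09),\qquad L(c)=0.018+0.005\,\frac{(1+c)^3}{1-c}.$$

The function $L$ is increasing and convex, with $L(0.32)<0.23/6$ and $L(0.55)<0.46/6$. Hence $L\le\tilde c/6$ and $\sigma_-\ge5x/6$. Eq. (10), together with $c\ge x-0.09$, gives

$$\sigma_+-\tfrac5{12}(1+x^2)\ge0.088-0.19x+\tfrac1{12}x^2>0 .$$

*Range $x\le0.23$.* Eq. (10) gives $\sigma_+\ge0.487$ everywhere, so only the condition on $\sigma_-$ can fail. By Eq. (11), it can fail only where $|c|<0.3$. If $\partial_c\sigma_-\ge5/6$ in this band, the failing points on each meridian form an interval of length at most $2x$ in $c$, as required.

By symmetry we may take $c\ge0$. Differentiating $|A|-|B|$ gives

$$\partial_c\sigma_-\ge\frac{1+c}2\cos(\arg A)+\frac{1-c}2\cos(\arg B)-k\,\frac{2-4c^2}s-0.005 .$$

Let $\omega(t)=4kt^3+6k^2t^2+4k^3t+k^4t^4$. The relative deviations of $A$ and $B$ from their leading terms are at most $\omega(|\zeta|)$ and $\omega(1/|\zeta|)$, and these bound the sines of the two phases.

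- For $c\le0.2$ the bounds are $0.216$ and $0.391$, so $\partial_c\sigma_-\ge1-0.0142-0.0399-0.1-0.005>5/6$.
- For $0.2\le c\le0.3$ they are $0.12$ and $0.535$, so $\partial_c\sigma_-\ge1-0.0047-0.0621-0.094-0.005>5/6$. ∎

### C. High-redshift measurements

The direction of a distant merger is not known in advance, and this changes the comparison.

Suppose $Q/P$ takes the same value at $\zeta$ and $\zeta'$. By Eq. (2), a suitable $\psi'$ makes both antenna patterns at $\zeta'$ equal to $\lambda$ times those at $\zeta$, where

$$\lambda=\frac{|P(\zeta')|}{|P(\zeta)|}\left(\frac{1+|\zeta|^2}{1+|\zeta'|^2}\right)^2 . \tag{13}$$

The same waveform, placed in the direction $\zeta'$ at distance $\lambda d_L$, then produces the same strain in each detector. We call this second source a *ghost*. Higher harmonics and precession cannot distinguish it from the true source; only the delay can.

The condition is quartic in $\zeta'$, so a generic source has three ghosts. Each also has a parity image at the antipode, with the same distance and strain and the opposite delay.

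For the triangle $Q/P\propto\zeta^4$, so $\zeta'=i^j\zeta$ and $\lambda=1$. This is the known eightfold sky degeneracy [17], which leaves the distance unchanged. Multiple solutions for separated detectors were discussed in [18, 19], and the 2L distance modes were seen numerically in [4–6]. We now locate them, and show that the delay does not always remove them.

**Result 3.** *Let $10.4^\circ\le\gamma\le11.4^\circ$ and $|\beta-45^\circ|\le2.6^\circ$, with any common orientation of the detectors and any waveform.*

*(a) A source at the zenith of the midpoint has three ghosts, each with $\lambda<0.63$. At least one has $|\tau|<2$ ms. For the symmetric layout $\alpha_2=-\alpha_1$, one has $\tau=0$ exactly.*

*(b) For every layout there is a direction in which a source gives exactly the same data, including the delay, as another source at $\lambda<0.87$ times its distance.*

*Proof.* Set $\zeta=\ell w$ with $\ell^3=4k/|a|$, so that $0.32\le\ell^2\le0.343$. Let $v=a/|a|$, $q=Q/(|a|\ell^4)$ and $g(w)=w+vw^4$. From Eq. (4), $|q(0)|<10^{-4}$, $|P(0)-1|<10^{-6}$, and

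$$|q(w)-q(0)-g(w)|\le\varepsilon_Q(|w|),\qquad|P(w)-P(0)|\le\varepsilon_P(|w|),$$

$$\varepsilon_Q(x)=0.0003x+0.044x^2+0.032x^3,\qquad\varepsilon_P(x)=0.0003x+0.006x^2+0.04x^3+0.011x^4 .$$

The ghosts of $w$ solve $q(w')-\varrho P(w')=0$, where $\varrho=q(w)/P(w)$. The left side differs from $g(w')-g(w)$ by at most

$$\varepsilon_Q(|w'|)+\varepsilon_Q(|w|)+|\varrho|\left[\varepsilon_P(|w'|)+\varepsilon_P(|w|)\right]. \tag{14}$$

Let $y$ denote a cube root of $-\bar v$. One of the three has $|\mathrm{Re}\,y|\le1/2$.

(a) Take $w=0$. On each circle $|w'-y|=0.03$ we have $|g(w')|>0.084$, while (14) is below $0.083$. By Rouché's theorem each of the three discs contains one ghost. Eq. (13) gives

$$\lambda\le\frac{1.063}{(1+0.32\times0.97^2)^2}<0.63 .$$

One ghost has $|\mathrm{Re}\,w'|\le0.53$, so Eq. (3) gives $|\tau|<0.47\,\tau_0<2$ ms.

In the symmetric layout $p_2(-\bar\zeta)=\overline{p_1(\zeta)}$, so the set of ghosts is invariant under $w'\to-\bar w'$. Here $v=i$, and the unique ghost near $y=-i$ must be purely imaginary. Its delay vanishes.

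(b) Choose $y$ with $|\mathrm{Re}\,y|\le1/2$. We assume $\mathrm{Re}\,y\ge0$ and let $w$ run over $[0,0.45]$; otherwise one reverses the sign of $w$. With $w'=Y-w/3$,

$$g(w')-g(w)=v\,(w'-w)\left[Y^3-y^3+\tfrac23w^2Y+\tfrac{20}{27}w^3\right]. \tag{15}$$

Consider the circle $Y=y(1+0.2e^{i\varphi})$ and put $n=\cos\varphi$. On it,

$$|Y^3-y^3|\ge0.592+0.12n+0.016n^2,\qquad|Y|\le1.02+0.2n .$$

Thus $|Y^3-y^3|$ exceeds the sum of the moduli of the other two terms in the bracket by more than $0.30$. In particular, the bracket has exactly one zero inside the circle.

Throughout the disc, $|w'-w|\ge|\mathrm{Im}\,w'|>0.666$ and $|w'|<1.212$. On the circle, the modulus of (15) therefore exceeds $0.199$. Since $|\varrho|<0.51$, the error (14) is at most

$$0.122+0.012+0.51\,(0.105+0.006)<0.191 .$$

By Rouché's theorem the disc contains a single simple root $w'(w)$, which depends continuously on $w$.

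At $w=0$ we have $|\tau(w)|\le|\tau(w')|$. We show that the inequality is reversed at $w=0.45$. By Eq. (3), the region $\tau\ge\tau(0.45)$ is the disc with diameter $[0.45,\,1/(0.45\ell^2)]$. Hence the region $|\tau|\ge\tau(0.45)$ lies in the two discs of radius $3.275$ centred at $\pm3.725$. The point $y-0.15$ is more than $3.48$ from both centres, and $w'$ is within $0.2$ of it, so $w'$ lies in neither disc.

At some intermediate $w$ we therefore have $|\tau(w)|=|\tau(w')|$. If the signs differ, we replace the ghost by its parity image.

Since $|w'|>w$, this equality implies $|\mathrm{Re}\,w'|\ge w$, and so $|w'|^2>w^2+0.443$. Eq. (13) then gives $\lambda<1.114/1.133^2<0.87$. ∎

Keeping only $w'=y$ gives the estimate $\lambda\simeq(1+\gamma^2)/(1+\gamma^{2/3})^2\simeq0.59$ for the zenith ghosts, with $\gamma$ in radians. The fractional power explains why a separation of only ten degrees changes the distance so much.

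In flat $\Lambda$CDM with $\Omega_m=0.31$, $d_L\propto(1+z)-1.10\sqrt{1+z}$ at large $z$. The ghosts of an overhead source at $z=30$ thus lie at $z<20$, where stellar binaries can exist.

When the delays differ by $\Delta\tau$, the two signals can be aligned up to time shifts $\pm\Delta\tau/2$. Their noise-weighted separation then obeys

$$\mathcal D\le\pi\,|\Delta\tau|\,f_{\rm rms}\,\rho_L , \tag{16}$$

where $f_{\rm rms}^2$ is the mean of $f^2$ weighted by the contribution to $\rho_L^2$. By the Neyman–Pearson lemma, a criterion that accepts the distant source half of the time accepts the ghost with probability at least $\Phi(-\mathcal D)$. Here $\Phi$ is the standard normal distribution function. Rejecting all ghosts of an overhead source at $5\sigma$ therefore requires

$$\rho_L\,f_{\rm rms}>790\ \text{Hz}. \tag{17}$$

For $f_{\rm rms}=15$ Hz this means an SNR above 50.

Exactly degenerate sources have zero probability, but their effect survives the average over the sky. Fix a waveform with linearly independent polarisations and finite $f_{\rm rms}$. Let it and its parity image be equally likely, and let the mean arrival time be known. The task is to decide whether $d_L$ is drawn uniformly within 5% of $d_1$ or within 5% of $\lambda d_1$, with $\lambda$ from Result 3(b).

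**Result 4.** *Fix any $r$ and divide the noise amplitude of both designs by $\mathcal A$. As $\mathcal A\to\infty$, the smallest achievable sum of the two error probabilities satisfies*

$$\mathcal E_L\ge C_1/\mathcal A,\qquad\mathcal E_\Delta\le C_2\,e^{-C_3\mathcal A^2}, \tag{18}$$

*with positive constants $C_i$. For sufficiently loud sources the triangle wins, whatever the ratio of arm lengths.*

*Proof.* For the 2L, both $w$ and $w'$ are simple roots of the ghost equation. For $w'$ this was shown above. For $w$ it follows from $4|w|^3+\varepsilon_Q'+|\varrho|\varepsilon_P'<1$. Near the degenerate pair, the map from a source to its ghost is thus a local diffeomorphism in direction, polarisation and distance. It changes probabilities by a bounded factor.

The difference $\Delta\tau$ is a smooth function of the direction and vanishes at the degenerate pair. If its gradient is nonzero there, the set $|\Delta\tau|\le\tau_0/\mathcal A$ contains a strip of width proportional to $1/\mathcal A$. If the gradient vanishes, it contains a disc of radius proportional to $\mathcal A^{-1/2}$. In both cases its area is at least of order $1/\mathcal A$.

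On this set, Eq. (16) bounds $\mathcal D$ independently of $\mathcal A$. For any test, the error probabilities on a source and on its ghost add up to at least $2\Phi(-\mathcal D/2)$. Integrating over the set gives the first bound.

For the triangle, the signal determines the singular values $s_1\ge s_2$ of the response matrix divided by $d_L$. Omitting the constant $3/(2\sqrt2)$, we have $s_1\pm s_2=(1\pm|c|)^2/(2d_L)$, so

$$\sqrt{s_1+s_2}+\sqrt{s_1-s_2}=\sqrt{2/d_L}.$$

The two hypotheses therefore give disjoint compact sets of signals, at some separation $D_0>0$ when $\mathcal A=1$. Cover each set by finitely many balls of radius $D_0/4$ centred in it, and select the hypothesis of the most likely centre. An error requires one of finitely many Gaussian noise projections to exceed $3D_0\mathcal A/8$ standard deviations. A union bound completes the proof. ∎

## VI. Population analysis

### A. Number of detections

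Let $N_L(\rho_*)$ and $N_\Delta(\rho_*)$ be the expected numbers of events above threshold, with all detectors operating. Result 2 gives $N_L\ge N_\Delta$ for every isotropic population when $\beta=45^\circ$ and $r\ge1.28$. This covers both arm-length ratios, $3/2$ and $4/3$, considered in [1].

A mild condition yields the sharp threshold. We call a population *increasing* if, for each waveform, $dN/d\ln d_L$ does not decrease with $d_L$ out to the 2L horizon.

**Result 5.** *For every increasing population and every $\beta$,*

$$N_L(\rho_*)\ge N_\Delta(\rho_*\,r_*/r). \tag{19}$$

*In particular, $N_L\ge N_\Delta$ when $r\ge r_*$. Conversely, if $\gamma\le45^\circ$ and $r<3/[2\sqrt2\,\mu(1+k^4)]$, some increasing population has $N_L<N_\Delta$.*

*Proof.* Fix a waveform and let $G(x)$ count its sources with $d_L\le x$. The number detected is the angular average of $G(\hat\rho/\rho_*)$, where $\hat\rho$ is the SNR at unit distance. By assumption $G$ is nondecreasing and convex in $\ln x$. Apply Jensen's inequality to the average over $\phi$ and use Eq. (9). Averaging over $\theta$, $\psi$ and the waveforms gives Eq. (19).

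For the converse, take circularly polarised sources with $G\propto x^\nu$. As $\nu\to\infty$, the design with the larger maximum SNR detects more. With $\|h_+\|=\|h_\times\|=1$, the triangle has maximum $\hat\rho^2=9/4$, while the 2L has $\hat\rho^2=r^2(|F_1|^2+|F_2|^2)$.

Now $|F_I|\le(1+c_I^2)/2$, where $c_I$ is the cosine of the local zenith angle. The sum of the squares of these bounds is largest in the plane of the two verticals, where it equals

$$\tfrac1{16}\left(19+12\cos\gamma\cos2\theta+\cos2\gamma\cos4\theta\right).$$

Its maximum, at $\theta=0$, is $2\mu^2(1+k^4)^2$. The claim follows. ∎

The sufficient and necessary thresholds agree to about $10^{-5}$ at $\beta=45^\circ$, and to 0.1% at $42.5^\circ$. Table I evaluates Eq. (8), including the three orientations of [3].

| $\beta$ | $r_*$ | 2L arms sufficient to match a 10 km triangle |
|---|---|---|
| $45^\circ$ | 1.0651 | 10.7 km |
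| $42.5^\circ$ | 1.0661 | 10.7 km |
| $30^\circ$ | 1.1027 | 11.1 km |
| $-2.5^\circ\equiv87.5^\circ$ | 1.4447 | 14.5 km |

*Table I. Sufficient gain for increasing populations at $\gamma=10.49^\circ$. Sharpness is established for the first two rows.*

The threshold $\rho_*$ may depend on the waveform. By Eq. (7), Results 2(a) and 5 therefore also order the numbers of single-harmonic events measured to any prescribed Fisher precision. This applies to detector-frame masses, aligned spins, eccentricity and tidal deformability.

### B. The PBH merger rate

We adopt the rate used in [1], taken from [20, 21], and neglect spins:

$$\frac{d\mathcal R}{dm_1dm_2}\propto t^{-34/37}M^{-32/37}\eta^{-34/37}\,\mathcal S\,\Psi(m_1)\Psi(m_2).$$

Here $t$ is cosmic time, $M$ the total mass, $\eta$ the symmetric mass ratio and $\Psi$ the mass function. The suppression $\mathcal S$ is the product of two factors. The late-time factor does not decrease with $z$. The early-time factor is proportional to

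$$\left[\frac{K_1}{\bar N+K_2}+K_3\right]^{-21/74}e^{-\bar N},$$

with $\bar N\propto M$ and nonnegative constants $K_i$. Hence $\partial\ln\mathcal S/\partial\ln M\le21/74$.

**Result 6.** *In flat $\Lambda$CDM this population is increasing whenever $d\ln(m\Psi)/d\ln m\le1/5$ over the masses that contribute.*

*Proof.* Let $d_c$ be the comoving distance, $H$ the Hubble rate, $X=Hd_c/(1+z)$ and $\epsilon=d\ln H/d\ln(1+z)$. Per logarithmic interval of the detector-frame masses,

$$\frac{dN}{d\ln d_L}\propto\frac{d_c^2\,X}{H(1+X)}\,t^{-34/37}M^{-32/37}\,\mathcal S\;m_1\Psi(m_1)\,m_2\Psi(m_2),$$

where $m_i\propto1/(1+z)$. The logarithmic derivative with respect to $1+z$ is at least

$$\left[\frac2X+\frac{\epsilon-1+1/X}{1+X}\right]+\left[\frac{34}{37Ht}-\epsilon\right]+\frac{32}{37}-\frac{21}{74}-\frac25 .$$

The first bracket is positive. Since $d(1/H)/dt=\epsilon$ decreases with time, $1/(Ht)\ge\epsilon$. Together with $\epsilon\le2$, this bounds the second bracket below by $-6/37$. The total exceeds $31/74-2/5>0$. ∎

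At fixed detector-frame masses, the cuts $z>30$ and $m_2<M_\odot$ are lower limits on $d_L$, so they preserve this property. A steeply rising part of the mass function is not covered by Result 6, but Result 2 still applies to it.

### C. Duty cycle

Let $\pi_L$ and $\pi_\Delta$ be the fractions of time with at least two detectors operating, and count only events from those periods. Suppose that $d_L^{-\nu}\,dN/d\ln d_L$ is nondecreasing for some $\nu\ge0$, so that $G(\kappa x)\ge\kappa^\nu G(x)$ for $\kappa\ge1$. Losing a detector cannot raise the SNR of the triangle. For $r\ge r_*$, Eq. (19) therefore gives

$$\frac{N_L}{N_\Delta}\ge\frac{\pi_L}{\pi_\Delta}\left(\frac r{r_*}\right)^\nu . \tag{20}$$

For the independent 85% duty cycles of [1], $\pi_\Delta/\pi_L=1.3$. The misaligned 2L is then guaranteed to lead for $r\ge1.39$ if $\nu=1$, and for $r\ge1.22$ if $\nu=2$. The model of [7] gives $0.94/0.80$ at the same uptime, which lowers these values.

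Some growth condition is unavoidable here. If all sources are loud, the ratio of counts is simply $\pi_L/\pi_\Delta<1$.

## VII. Summary and conclusions

The preference for the 2L found in [1] holds far beyond the cases that have been simulated. For increasing populations, 10.7 km arms already match the 10 km triangle in the number of detections and in single-harmonic measurements of intrinsic parameters. This length is essentially the smallest possible. At $\beta=45^\circ$, 12.8 km arms suffice for every isotropic population, and for every inference on the source at known sky position.

The ranking does not extend to every metric. The curvature of the Earth turns the sky degeneracy of the triangle into a degeneracy in distance, which is exact for some directions at any arm length. A single Fisher matrix cannot reveal it. A 2L candidate at $z>30$ should therefore be tested against its three ghosts and their parity images, which follow from one quartic equation.

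Several questions remain open. Result 4 is asymptotic and does not say which design measures distances better near the detection threshold. The constant 1.28 is sufficient, and the best constant for arbitrary populations lies between 1.065 and 1.28. We have not treated the rotation of the Earth, correlated or non-Gaussian noise, or additional observatories. A third site should generically lift the degeneracy, and it would be useful to determine the low-frequency sensitivity it needs.
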